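\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{Rank}
\DeclareMathOperator{\en}{End}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\gal}{Gal}

\begin{document}
\title[Simple Jacobians with large rank]{An elementary construction of absolutely simple Jacobians with large rank over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The purpose of this paper is to give a short proof of the following theorem of Ulmer \cite[Theorem~1.1]{Ulm07}, using curves for which one can write down the points and compute the $L$-function by hand.

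\begin{thm}\label{thm:main}
Let $p$ be any prime and let $g$ and $R$ be positive integers. Some absolutely simple, non-isotrivial abelian variety $J$ of dimension $g$ over $\F_p(t)$ satisfies
\[
\rk J(\F_p(t))=\ord_{s=1}L(J/\F_p(t),s)\ge R.
\]
In particular, the conjecture of Birch and Swinnerton-Dyer holds for $J$.
\end{thm}

Here non-isotrivial means that $J$ does not become isomorphic, over any finite extension of $\F_p(t)$, to an abelian variety defined over a finite field.

\subsection{}\label{ss:curves}
The examples are as follows. Put $F=\F_p(t)$ and $q=p^n$ with $n\ge1$. If $p>2$, choose any monic irreducible $c\in\F_p[x]$ of degree $2g-1$ with $c(0)\ne0$. Let $X/F$ be the smooth projective curve with affine equation
\begin{align}
\label{eq:odd} y^2&=c(x)(x-t)(x-t^q) &&\text{if }p>2,\\
\label{eq:even} y^2+xy&=x^{2g+1}+(t^q+t)x &&\text{if }p=2,
\end{align}
and let $J$ be its Jacobian. The affine curve is smooth, and $X$ has genus $g$ and a single point $\infty$ at infinity.

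The rank is governed by an \'etale double cover $C\to U$ of an open subset $U$ of the $x$-line over $\F_p$, namely
\begin{align*}
C:\ z^2&=c(x), & U&=\{c(x)\neq0\} &&\text{if }p>2,\\
C:\ z^2+z&=x^{2g-1}, & U&=\{x\neq0\} &&\text{if }p=2.
\end{align*}
Let $\Sigma$ be the set of closed points of $U$ which have degree dividing $n$ and split in $C$.

\begin{thm}\label{thm:explicit}
With this notation:
\begin{enumerate}
\item $\rk J(F)=\ord_{s=1}L(J/F,s)=|\Sigma|$, and $|\Sigma|=q/2n+O(q^{1/2})$ with an implied constant depending only on $g$.
\item $J$ is non-isotrivial.
\item $J$ is absolutely simple if $p=2$, or $g=1$, or $2g-1$ does not divide $n$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:main} follows by taking $n$ to be a sufficiently large prime.

\subsection{}
The proof in \cite{Ulm07} has three stages. Zeroes of the $L$-function come from Poincar\'e duality and the parity of a conductor. They are converted into points by dominating a surface by a Fermat surface and passing through the Tate conjecture and the Brauer group. Simplicity comes from determining the monodromy groups of four families of curves.

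None of these steps is needed here. Each element of $\Sigma$ gives a visible point of $J(F)$, and these points are independent for reasons of degree (Section~\ref{s:points}). A point count shows that the analytic rank is $|\Sigma|$ (Section~\ref{s:L}). The general inequality $\rk\le\ord$ then forces equality (Section~\ref{s:rank}). Simplicity is read off from the $4$-torsion when $p>2$ (Section~\ref{s:odd}) and from unique factorization when $p=2$ (Section~\ref{s:end}). Apart from that inequality, we use only Weil's bound for curves and standard facts about Jacobians, recalled where they are needed. We do not treat the other results of \cite{Ulm07}, such as those on towers.

\subsection{}
Several ingredients come from earlier work. Producing points by recognizing a $(q+1)$-st power is an idea of Concei\c c\~ao and Ulmer; see \cite{Ulm14a}, and \cite{CUV12} for higher genus. The closest antecedent is \cite{CHU14}. For $g=1$ the curve \eqref{eq:odd} is a quadratic twist of a Legendre curve, and its points below are, after a change of variables, those of \cite[\S6]{CHU14}. The $L$-function there is also found by reversing the order of a summation. Explicit points of large rank for every $p$ and infinitely many $g$ are given in \cite{BHP20}, on Jacobians which are not absolutely simple when $g>1$.

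The curve \eqref{eq:even} is obtained from the curve $y^2+xy=x^{2g+1}+ux$ of \cite[10.2]{KS99} and \cite{Ulm07} by putting $u=t^q+t$. Such Artin-Schreier substitutions were studied by Pries and Ulmer \cite{PU16}, who obtained large ranks in most genera using products of curves. Lemma~\ref{lemma:four} is the classical formula of $2$-descent \cite{Sch95}. Deducing simplicity from colliding roots follows an idea used by Yelton \cite{Yel17} for curves $y^2=f(x)(x-\lambda)(x-\lambda')$ over number fields. Lemma~\ref{lemma:end} is a geometric substitute for the second moment criterion of Katz used in \cite{Ulm07}.

\section{Independent points}\label{s:points}

\subsection{}
Let $k=\overline{\F}_p$ and $K=k(t)$. We write both equations as $y^2+hy=f$ with $f\in\F_p[t,x]$, where $h=0$ if $p>2$ and $h=x$ if $p=2$. The hyperelliptic involution $\iota$ sends $y$ to $-h-y$ and acts as $-1$ on $J$. The norm of $A+By$ is
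\[
N(A,B)=A^2-hAB-fB^2 .
\]

Regard $f$ as a polynomial in either one of the variables $x$ and $t$. Its leading term is $x^{2g+1}$ in the first case, and $c(x)t^{q+1}$ or $xt^q$ in the second. None of these is a square in $k(t,x)$, and in each case $2\deg h<\deg f$. Consequently, for $A,B\in k[t,x]$ and for the degree in either variable,
\begin{equation}\label{eq:degree}
\deg N(A,B)=\max(2\deg A,\ 2\deg B+\deg f).
\end{equation}
Indeed, the leading terms of $A^2$ and $fB^2$ cannot cancel, and $hAB$, if non-zero, has degree less than the average of their degrees. The same reasoning applies to the degree in $x$ after $t$ is specialized to an element of $k$. In particular, the curve $y^2+hy=f$ is integral for every such specialization.

\begin{prop}\label{prop:indep}
Let $P_1,\dots,P_r\in X(K)$ be affine points, not fixed by $\iota$, whose $x$-coordinates $a_1,\dots,a_r$ are distinct elements of $k$. Then the classes $[P_i-\infty]$ are linearly independent in $J(K)$.
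\end{prop}

\begin{proof}
Suppose that $\sum m_i(P_i-\infty)$ is the divisor of a function $\varphi$. Replacing $P_i$ by $\iota P_i$ where necessary, we may assume that all $m_i\ge0$, so that $\varphi\in K[x,y]$. After multiplying $\varphi$ by an element of $K^\times$, we have $\varphi=A+By$ where $A,B\in k[t,x]$ have no common factor of the form $t-\gamma$ with $\gamma\in k$. Comparing divisors gives
\[
N(A,B)=\lambda(t)\prod_i(x-a_i)^{m_i}
\]
with $\lambda\in K^\times$, and the leading coefficient in $x$ shows that $\lambda\in k[t]$.

If $\lambda(\gamma)=0$, then \eqref{eq:degree} at $t=\gamma$ shows that $t-\gamma$ divides both $A$ and $B$. So $\lambda$ is constant and $N(A,B)$ does not involve $t$. Now \eqref{eq:degree} for the variable $t$ gives $B=0$. Thus $\varphi$ is invariant under $\iota$. It does not vanish at $\iota P_i$, so it does not vanish at $P_i$, and $m_i=0$.
\end{proof}

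\subsection{}\label{ss:points}
To each $(a,b)\in C(\F_q)$ we attach the point
\begin{align*}
P_{a,b}&=\left(a,\ b(a-t)^{(q+1)/2}\right)&&\text{if }p>2,\\
P_{a,b}&=\Bigl(a,\ ab+a\sum_{i=0}^{n-1}(t/a)^{2^i}\Bigr)&&\text{if }p=2.
\end{align*}
It lies on $X$ because $a^q=a$. In the first case $(a-t)(a-t^q)=(a-t)^{q+1}$, and in the second case the sum $S$ satisfies $S^2+S=(t^q+t)/a$. Since $a\in U$, the point is not fixed by $\iota$.

For each $v\in\Sigma$ choose a closed point of $C$ over $v$, and let $D_v$ be the sum of the classes $[P_{a,b}-\infty]$ over its geometric points $(a,b)$. Frobenius permutes the terms, so $D_v\in J(F)$. Because the points $v$ split, all the coordinates $a$ that occur are distinct. By Proposition~\ref{prop:indep} the $D_v$ are independent, and so
\begin{equation}\label{eq:lower}
\rk J(F)\ge|\Sigma|.
\end{equation}

\section{The $L$-function}\label{s:L}
For a closed point $v$ of $U$, put $\epsilon_v=1$ if $v$ splits in $C$ and $\epsilon_v=-1$ otherwise. In this section $Q=p^m$, and implied constants are independent of $m$.

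\begin{lemma}\label{lemma:count}
The number of solutions $(t,x,y)\in\F_Q^3$ of $y^2+hy=f$ is
\[
Q^2+Q\sum_{\deg v\,\mid\,\gcd(m,n)}(\deg v)\,\epsilon_v^{m/\deg v}+O(Q^{1/2}),
\]
where $v$ runs over closed points of $U$.
\end{lemma}

\begin{proof}
We fix $x\in\F_Q$ and count pairs $(t,y)$. Write $x=\xi^q$ with $\xi\in\F_Q$, and note that $\xi=x$ exactly when $x\in\F_q$.

Let $p>2$ and let $\chi$ be the quadratic character of $\F_Q$. Since $x-t^q=(\xi-t)^q$ and $q$ is odd, the number of pairs is
\[
Q+\chi(c(x))\sum_{t\in\F_Q}\chi\bigl((x-t)(\xi-t)\bigr).
\]
The sum over $t$ is $Q-1$ if $\xi=x$ and $-1$ otherwise. As $\sum_x\chi(c(x))=O(Q^{1/2})$ by Weil's bound, the total is
\[
Q^2+Q\sum_{x\in\F_q\cap\F_Q}\chi(c(x))+O(Q^{1/2}).
\]

Let $p=2$ and let $\psi(w)=(-1)^{\operatorname{Tr}_{\F_Q/\F_2}w}$. For $x=0$ there are $Q$ pairs. For $x\ne0$, putting $y=xz$ turns the equation into $z^2+z=x^{2g-1}+(t/\xi)^q+t/x$. Since $\psi(w^q)=\psi(w)$, the number of pairs is
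\[
Q+\psi(x^{2g-1})\sum_{t\in\F_Q}\psi\bigl(t(1/\xi+1/x)\bigr).
\]
The sum over $t$ is $Q$ if $\xi=x$ and $0$ otherwise. So the total is
\[
Q^2+Q\sum_{0\ne x\in\F_q\cap\F_Q}\psi(x^{2g-1}).
\]

In both cases, each of the $\deg v$ values of $x$ belonging to a closed point $v$ of $U$ contributes $\epsilon_v^{m/\deg v}$ to the last sum.
\end{proof}

\begin{prop}\label{prop:L}
We have $\ord_{s=1}L(J/F,s)=|\Sigma|$.
\end{prop}

\begin{proof}
Put $T=p^{-s}$. The inverse roots of the Euler factor at any place have absolute value at most the square root of the size of the residue field. Omitting finitely many factors therefore does not change the order at $T=1/p$. Let $V$ be the dense open subset of the affine $t$-line over which the curves $y^2+hy=f$ are smooth, and let $L_V(T)$ be the Euler product over $V$. If $n_t$ is the number of affine $\F_Q$-points in the fiber over $t$, then
\[
\log L_V(T)=\sum_{m\ge1}\frac{T^m}{m}\sum_{t\in V(\F_Q)}(Q-n_t).
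\]
The finitely many fibers over points of $\A^1\setminus V$ are geometrically integral, so each has $Q-n_t=O(Q^{1/2})$ by Weil's bound. Lemma~\ref{lemma:count} thus evaluates the inner sum up to $O(Q^{1/2})$, and we obtain
\[
L_V(T)=e^{G(T)}\prod_{\deg v\,\mid\, n}\left(1-\epsilon_v(pT)^{\deg v}\right)
\]
with $G$ holomorphic for $|T|<p^{-1/2}$. At $T=1/p$, the factors with $\epsilon_v=1$ have simple zeroes and the others do not vanish.
\end{proof}

\section{Proof of the first two parts of Theorem~\ref{thm:explicit}}\label{s:rank}

\subsection{}
For every Jacobian $J$ over a global function field $F$, one has Tate's inequality
\[
\rk J(F)\le\ord_{s=1}L(J/F,s);
\]
see \cite{Tat66} or the exposition in \cite{Ulm14b}. Together with \eqref{eq:lower} and Proposition~\ref{prop:L}, it shows that both sides equal $|\Sigma|$. (As in \cite{Ulm07}, finiteness of the Tate-Shafarevich group and the leading coefficient formula follow from this equality; see \cite{KT03}.)

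The curve $C$ is geometrically irreducible, so it has $q+O(q^{1/2})$ points over $\F_q$. Only $O(q^{1/2})$ of them have $x$-coordinate in a proper subfield of $\F_q$. The others fall into sets of $2n$, one for each element of $\Sigma$ of degree $n$. There are $O(q^{1/2})$ elements of $\Sigma$ of smaller degree. This proves part (1).

\subsection{}
Extend $X$ to a flat proper family over the affine $t$-line by glueing on the usual chart with coordinates $1/x$ and $y/x^{g+1}$. Because $f$ is monic of degree $2g+1$ in $x$, all fibers are smooth at infinity. The fiber at $t=0$ is
\[
y^2=x^2c(x)\qquad\text{or}\qquad y^2+xy=x^{2g+1},
\]
an integral curve whose only singularity is an ordinary node at the origin. Near $t=0$, the relative $\pic^0$ is therefore a semi-abelian scheme whose special fiber contains a one-dimensional torus \cite[9.2, 9.4]{BLR90}. This remains so after any finite extension of $F$, so $J$ does not have potentially good reduction at $t=0$ \cite[7.4]{BLR90}. An isotrivial abelian variety has potentially good reduction everywhere. This proves part (2), and shows that $J$ does not even become isogenous to a constant abelian variety.

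\section{Simplicity for $p>2$}\label{s:odd}
There is nothing to prove when $g=1$. In this section we assume that $p>2$, $g\ge2$, and $2g-1\nmid n$.

\subsection{}
Let $\Omega\subset K$ be the set of the $2g+1$ roots of $f$, namely $t$, $t^q$, and the roots of $c$. For $r\in\Omega$ let $e_r=[(r,0)-\infty]$. Recall that the $e_r$ span $J[2]$ and have sum zero. The Weil pairing, written additively with values in $\F_2$, is alternating and non-degenerate, and $\langle e_r,e_s\rangle=1$ for $r\ne s$ \cite[Ch.~IIIa]{Mum84}. For $r\neq s$ define an endomorphism of $J[2]$ by
\[
\tau_{r,s}(w)=\langle w,e_r+e_s\rangle(e_r+e_s).
\]
It is self-adjoint and has square zero.

Since $J[2]$ is rational over $K$, each $\sigma\in\gal(K^{\rm sep}/K)$ acts on the Tate module $T_2J$ as $1+2M_\sigma$ with $M_\sigma\in\en(T_2J)$. Let $N_\sigma$ be the endomorphism of $J[2]$ induced by $M_\sigma$. Concretely, $N_\sigma(2P)=\sigma P-P$ for $P\in J[4]$.

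\begin{lemma}\label{lemma:four}
$N_\sigma$ is the sum of the $\tau_{r,s}$ over those unordered pairs $\{r,s\}$ for which $\sigma$ changes the sign of $\sqrt{r-s}$.
\end{lemma}

\begin{proof}
Pull back $[2]:J\to J$ along the map $X\to J$, $P\mapsto[P-\infty]$, and push out the resulting $J[2]$-torsor along $\langle\cdot,e_s\rangle$. By the standard description of the Weil pairing, we get an \'etale double cover of $X$ which is geometrically the one attached to the class $e_s$. Its function field is therefore generated by $\sqrt{\lambda(x-s)}$ for some $\lambda\in K^\times$. The cover has a rational point over $\infty$, coming from $0\in J$. Since $(x-s)x^{2g}/y^2$ takes the value $1$ at $\infty$, it follows that $\lambda$ is a square.

The fiber over $(r,0)$ now shows that, for $r\ne s$, we have $\langle N_\sigma e_r,e_s\rangle=1$ exactly when $\sigma$ changes the sign of $\sqrt{r-s}$. The sum in the statement has the same property, because $\langle\tau_{r',s'}e_r,e_s\rangle=1$ exactly when $\{r',s'\}=\{r,s\}$. For fixed $r$ the $e_s$ with $s\ne r$ span $J[2]$, so the two endomorphisms agree.
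\end{proof}

\begin{lemma}\label{lemma:stable}
If $N_\sigma^2=0$, then $N_\sigma$ preserves $A[2]$ for every abelian subvariety $A$ of $J\times\overline K$.
\end{lemma}

\begin{proof}
As $A$ is defined over a finite extension of $K$, some power $\sigma^m$ with $m\geq1$ preserves $T_2A$. Consider
\[
\frac{\sigma^m-1}{2m}=\sum_{j=1}^m\frac{2^{j-1}}{j}\binom{m-1}{j-1}M_\sigma^j .
\]
For $j\ge3$ we have $2^{j-1}/j\in2\Z_2$, and $M_\sigma^2\equiv0\pmod 2$. So this is an endomorphism of $T_2J$ which induces $N_\sigma$ on $J[2]$. It preserves $T_2J\cap(T_2A\otimes\Q)=T_2A$, and hence $N_\sigma$ preserves $A[2]$.
\end{proof}

\subsection{}
The $q$-th power map permutes the roots of $c$. Since $c$ is irreducible of odd degree not dividing $n$, we have $\alpha^q\ne\alpha$ and $\alpha^{q^2}\ne\alpha$ for each root $\alpha$.

For $\gamma\in k$, choose $\sigma$ in an inertia group at $t=\gamma$ which changes the sign of $\sqrt{t-\gamma}$. It changes the sign of $\sqrt{r-s}$ exactly when $r-s$ has odd order at $t=\gamma$. At $t=0$ the only such difference is $t-t^q$. At $t=\alpha$ the only ones are $t-\alpha$ and $t^q-\alpha^q=(t-\alpha)^q$. By Lemma~\ref{lemma:four}, the corresponding endomorphisms are
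\[
N_0=\tau_{t,t^q}\qquad\text{and}\qquad N_\alpha=\tau_{\alpha,t}+\tau_{\alpha^q,t^q}.
\]
They are self-adjoint. They also have square zero, since the pairs $\{\alpha,t\}$ and $\{\alpha^q,t^q\}$ are disjoint. By Lemma~\ref{lemma:stable}, the absolute simplicity of $J$ follows from the next result.

\begin{lemma}
A subspace $W$ of $J[2]$ stable under $N_0$ and all the $N_\alpha$ is either $0$ or $J[2]$.
\end{lemma}

\begin{proof}
The orthogonal complement $W^\perp$ is stable too. Put $\delta=e_t+e_{t^q}$. If $\delta\notin W^\perp$, then $\delta\in N_0W\subset W$. Exchanging $W$ and $W^\perp$ if necessary, we may thus assume that $\delta\in W$.

Let $\alpha$ be a root of $c$ and put $\beta=\alpha^q$. Since $\alpha$, $\beta$, and $\beta^q$ are distinct,
\[
N_\alpha\delta=\delta+e_\alpha+e_\beta\qquad\text{and}\qquad N_\beta(e_\alpha+e_\beta)=e_\beta+e_t .
\]
So $W$ contains $e_r+e_t$ for all $2g$ elements $r\ne t$ of $\Omega$. These vectors add up to $e_t$. Hence $W$ contains every $e_r$ and is all of $J[2]$.
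\end{proof}

\section{End of the proof of Theorem~\ref{thm:explicit}}\label{s:end}
It remains to prove simplicity when $p=2$. Put $u=t^q+t$, $z=y/x$, and $E=\F_2(u)$. We now regard $X$ and $J$ as defined over $E$, the curve being
\[
z^2+z=x^{2g-1}+u/x.
\]

\begin{lemma}\label{lemma:end}
$\en_E(J)\otimes\Q=\Q$.
\end{lemma}

\begin{proof}
Since $X$ has an $E$-rational point, every $\phi\in\en_E(J)$ is induced by a divisor $D$ on $X\times X$, and principal divisors and fibers of the two projections induce $0$ \cite[\S6]{Mil86}. Let $\theta=\iota\times\iota$. The divisor $\theta D$ induces $(-1)\phi(-1)=\phi$.

Use coordinates $(x,z)$ and $(x',z')$ on the two factors, and let $Y\subset X\times X$ be the open subset where $x$ and $x'$ are finite, non-zero, and distinct. The involution $\theta$ adds $1$ to both $z$ and $z'$, so it acts freely on $Y$. The quotient $Y/\theta$ has coordinates $x$, $x'$, and $w=z+z'$, subject to
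\[
w^2+w=x^{2g-1}+x'^{\,2g-1}+u\,(1/x+1/x').
\]
As $1/x+1/x'$ is a unit, this equation can be solved for $u$. The coordinate ring of $Y/\theta$ is therefore a localization of $\F_2[x,x',w]$, and so it is factorial.

On $Y$, the divisor $D+\theta D$ is pulled back from $Y/\theta$, so it is principal. On $X\times X$ it is thus linearly equivalent to a combination of components of the complement of $Y$. These are fibers of the projections, the diagonal, and the graph of $\iota$, which induce $0$, $1$, and $-1$. Hence $2\phi\in\Z$.
\end{proof}

\subsection{}
In characteristic $2$, a separable double cover of the projective line with $r$ branch points has $2$-rank $r-1$, by the Deuring-Shafarevich formula \cite{Sub75}. The curve $X$ is branched over $x=0$ and $x=\infty$ only, so $J$ has $2$-rank $1$.

The $2$-rank is additive in products and invariant under isogeny. So over $\overline E$, the variety $J$ is isogenous to $A\times B$ with $A$ simple of $2$-rank $1$ and $B$ of $2$-rank $0$. There are no non-zero homomorphisms between $A$ and $B$. The projection onto $A$ is therefore the unique primitive central idempotent of $\en_{\overline E}(J)\otimes\Q$ whose image has positive $2$-rank.

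All endomorphisms of $J$ are defined over $E^{\rm sep}$, and by uniqueness this idempotent is fixed by $\gal(E^{\rm sep}/E)$. By Lemma~\ref{lemma:end} it lies in $\Q$, so it equals $1$ and $B=0$. Thus $J$ is absolutely simple. This completes the proof of Theorem~\ref{thm:explicit}, and with it that of Theorem~\ref{thm:main}.\qed

\section{A remark on unirationality}
The substitution $x=\xi^q$ of Lemma~\ref{lemma:count} has a geometric meaning, which we did not need. For $p>2$, putting also $y=w(\xi-t)^{(q+1)/2}$ turns \eqref{eq:odd} into
\[
w^2(\xi-t)=c(\xi^q)(\xi^q-t).
\]
For $p=2$, putting $y/x=w+\sum_{i=0}^{n-1}(t/\xi)^{2^i}$ turns \eqref{eq:even} into
\[
w^2+w=\xi^{q(2g-1)}+t(\xi^{-q}+\xi^{-1}).
\]
Both equations are linear in $t$. So the surfaces defined by \eqref{eq:odd} and \eqref{eq:even} have rational, purely inseparable covers. The points of \ref{ss:points} lie over the values of $\xi$ with $\xi^q=\xi$, where these equations can no longer be solved for $t$.

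\end{document}
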